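\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}
\usepackage[skip=10pt plus1pt, indent=15pt]{parskip}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title[Norm of $B_n$ on Bergman and Fock spaces]{The norms of the backward shift and its iterates on Bergman and Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 1$ and every $\frac75\leq p\leq 4$, we show that the $n$-th iterate of the backward shift has norm $(1+\frac{np}{2})^{1/p}$ on the Bergman space $A^p$, and that its only extremal functions are the multiples of $z^n$. For each standard weight $(1-|z|^2)^{\alpha-2}$ and all but finitely many $n$, we find the exact set of exponents for which $z^n$ is extremal; it is given by
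\[
\Big(1-\frac2p\Big)^2\leq \frac{\alpha-1}{\alpha}\cdot\frac{np+2\alpha-2}{np+2\alpha}.
\]
We also compute the norms of all the iterates on the Fock space $F^p$ for $\sqrt5-1\leq p<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Given a holomorphic function $f(z)=\sum_{k\geq0}f_kz^k$, its backward shift is $Bf(z):=(f(z)-f(0))/z$, and the $n$-th iterate of this operator is
\[
B_nf(z):=\sum_{k\geq 0}f_{n+k}z^k .
\]
If $\mu$ is a radial (that is, rotation invariant) probability measure on the unit disc $\D$ and $0<p<\infty$, let $A^p(\mu)$ be the space of holomorphic functions in $L^p(\mu)$. Writing $dA=dx\,dy/\pi$, the measures
\[
d\mu_\alpha(z):=(\alpha-1)(1-|z|^2)^{\alpha-2}\,dA(z),\quad \alpha>1,
\]
give the standard weighted Bergman spaces $A^p_\alpha$. With this convention the classical Bergman space is $A^p=A^p_2$, and the Hardy space $H^p$ is the limiting case $\alpha=1$. The Fock space $F^p$ consists of the entire functions in $L^p(\gamma)$, where $d\gamma=e^{-|z|^2}dA$. The operators $B_n$ are bounded on all these spaces and, since $B_nz^n=1$,
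\begin{equation}\label{eqn:Trivial}
\|B_n\|\geq \frac{1}{\|z^n\|}.
\end{equation}

On Hardy spaces the norm of $B$ has been studied in a series of recent works. Ferguson \cite{Ferguson} found that it equals $2$ on $H^\infty$, Brevig and Seip \cite{BS} that it equals $2/\sqrt3$ on $H^1$, and Bampouras and Llinares \cite{BL} that on $H^4$ it is the fourth root of the golden ratio. Andersson, Bampouras and Llinares \cite{ABL} have since described the extremal functions for general $p$ by means of an obstacle problem, although no closed formula for the norm is known. As observed in \cite{BL}, for $1<p<\infty$ the norms of the iterates increase to that of the Riesz projection $P_+$, which is $1/\sin\frac\pi p$ by the theorem of Hollenbeck and Verbitsky \cite{HV}.

Much less is known on Bergman spaces. The problem was considered in \cite{Ferguson}, where upper bounds are given, and further estimates by Jim\'enez and Vukoti\'c (which we have not seen) are announced in \cite{BL}. We are not aware of any $p\neq2$ for which the norm of $B$ on $A^p$ or $F^p$ had been computed. The approach of \cite{ABL} rests on the identity $|Bf|=|f-f(0)|$ on the unit circle $\T$, which is not available here.

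Our purpose is to compute these norms for a whole interval of exponents and for all the iterates at once. On $H^p$ the inequality \eqref{eqn:Trivial} is strict unless $p=2$ (see \cite{BOS} and \cite[Corollary 1.2]{ABL}). Bergman spaces turn out to behave quite differently.

\begin{theo}\label{thm:Bergman}
Let $\frac75\leq p\leq4$ and $n\geq1$. If $f\in A^p$, then
\[
\|B_nf\|_{A^p}\leq\Big(1+\frac{np}{2}\Big)^{1/p}\|f\|_{A^p},
\]
with equality precisely when $f$ is a constant multiple of $z^n$.
\end{theo}

For functions divisible by $z^n$ this inequality holds for all $p$, and it is the most elementary instance of the contractive divisor property of Hedenmalm \cite{Hedenmalm} and of Duren, Khavinson, Shapiro and Sundberg \cite{DKSS}. Theorem \ref{thm:Bergman} says that division \emph{with remainder} is contractive too. This is no longer true for all $p$, and our second result locates the transition.

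\begin{theo}\label{thm:Threshold}
Let $\alpha>1$, $0<p<\infty$ and $n\geq 1$. If equality holds in \eqref{eqn:Trivial} on $A^p_\alpha$, then
\begin{equation}\label{eqn:Condition}
\Big(1-\frac2p\Big)^2\leq \frac{\alpha-1}{\alpha}\cdot\frac{np+2\alpha-2}{np+2\alpha}.
\end{equation}
Conversely, there exists $n_0$, depending only on $\alpha$, such that if $n\geq n_0$ and \eqref{eqn:Condition} holds, then the norm of $B_n$ on $A^p_\alpha$ is
\[
\frac{1}{\|z^n\|_{A^p_\alpha}}=\left(\frac{\Gamma(\alpha+\frac{np}2)}{\Gamma(\alpha)\Gamma(1+\frac{np}2)}\right)^{1/p}
\]
and it is attained only at the multiples of $z^n$.
\end{theo}

In particular, the inequality of Theorem \ref{thm:Bergman} holds for some $n$ if and only if
\[
4-2\sqrt2<p<4+2\sqrt2,
\]
and in that case it holds for all large $n$. For $B$ itself on $A^p$, condition \eqref{eqn:Condition} amounts to $1.284\ldots\leq p\leq5.362\ldots$. We do not decide whether it is sufficient in the part of this interval that is not covered by Theorem \ref{thm:Bergman}.

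On Fock spaces there is no upper restriction on the exponent.

\begin{theo}\label{thm:Fock}
Let $\sqrt5-1\leq p<\infty$ and $n\geq1$ or, more generally, let $1<p<\infty$ and let $n\geq1$ satisfy $n\geq\frac{(p-2)^2}{2p(p-1)}$. If $f\in F^p$, then
\[
\|B_nf\|_{F^p}\leq\Gamma\Big(1+\frac{np}2\Big)^{-1/p}\|f\|_{F^p},
\]
with equality precisely when $f$ is a constant multiple of $z^n$. If $0<p<1$, this inequality fails for every $n$.
\end{theo}

The proofs depend on two earlier advances. The first is Kulikov's inequality \cite{Kulikov},
\begin{equation}\label{eqn:Kulikov}
\|g\|_{A^p_\alpha}\leq\|g\|_{H^{p/\alpha}},\quad 0<p<\infty,\ \alpha>1,
\end{equation}
whose case $\alpha=2$ goes back to Carleman \cite{Carleman}. The second is the method by which Fu and Li \cite{FL} proved that $P_+$ is a contraction from $L^p(\T)$ to $H^{4(1-1/p)}$, as conjectured in \cite{BOSZ}. Their inequality does not suffice for Theorem \ref{thm:Bergman}, and we will extend it to a family of inequalities that also control the $H^p$ norm of the projection.

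We denote by $m$ the normalized Lebesgue measure on $\T$ and by $\|\cdot\|_p$ the norm of $L^p(\T)$. We regard $P_+\psi$ as a function both on $\T$ and on $\D$. The abbreviations
\[
s=\frac p2,\qquad \sigma=\frac{np}{2},\qquad \theta=1-\frac2p,\qquad q=4\Big(1-\frac1p\Big)=p(1-\theta^2)
\]
are in force in all that follows.

Section \ref{sec:Reduction} transfers the problem to the unit circle. The upper bounds in Theorems \ref{thm:Bergman} and \ref{thm:Fock}, with their cases of equality, are obtained in Section \ref{sec:UpperBound}. Theorem \ref{thm:Threshold} and the last assertion of Theorem \ref{thm:Fock} are proved in Section \ref{sec:Exponents}. In Section \ref{sec:ConcludingRemarks} we discuss general radial measures and the remaining exponents.

\section{Reduction to the unit circle}\label{sec:Reduction}

Fix $p$, $n$ and $\mu$, and consider the probability measure
\[
d\nu(w):=\frac{|w|^{np}}{\|z^n\|^p}\,d\mu(w).
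\]
To a holomorphic function $f$ and a point $w\neq0$ of its domain we associate
\[
\psi_w(z):=\frac{f(wz)}{(wz)^n}=\sum_{k\geq-n}f_{n+k}w^kz^k,\quad z\in\T,
\]
so that $P_+\psi_w(z)=(B_nf)(wz)$. Finally, if $\chi$ is a radial probability measure on $\overline\D$, we set
\[
E_{p,\chi}(\psi):=\|\psi\|_p^p-\int_{\overline\D}|P_+\psi|^p\,d\chi .
\]
The moments of a radial measure will be written as $c_k(\chi):=\int|z|^{2k}\,d\chi$.

\begin{lemma}\label{lem:Reduction}
Let $\mu=\mu_\alpha$ or $\mu=\gamma$. There is a radial probability measure $\chi$ on $\overline\D$ such that $\mu$ is the image of $\nu\times\chi$ under $(w,z)\mapsto wz$. For every $f$ in the corresponding space,
\begin{equation}\label{eqn:Identity}
\frac{\|f\|^p}{\|z^n\|^p}-\|B_nf\|^p=\int E_{p,\chi}(\psi_w)\,d\nu(w).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] if $\mu=\gamma$, then $\chi=\mu_{\sigma+1}$;
\item[(b)] if $\mu=\mu_2$, then $\chi=\lambda m+(1-\lambda)\mu_2$ with $\lambda=1/(1+\sigma)$;
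\item[(c)] if $\mu=\mu_\alpha$ and $\sigma\to\infty$, then $\chi\to\mu_\alpha$ weakly on $\overline\D$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $\mu_\alpha$ and $\gamma$ are determined among radial measures by their moments, so we need $\chi$ to satisfy $c_k(\chi)=c_k(\mu)/c_k(\nu)$ for all $k\geq0$. Write $(x)_k=\Gamma(x+k)/\Gamma(x)$ and recall that $c_k(\mu_\alpha)=k!/(\alpha)_k$. If $\mu=\gamma$, the quotient is $k!/(\sigma+1)_k$, which gives (a).

If $\mu=\mu_\alpha$ and $\beta=\alpha-1$, then $c_k(\nu)=(\sigma+1)_k/(\sigma+\alpha)_k$. By Frullani's formula,
\begin{equation}\label{eqn:Moments}
\frac{c_k(\mu)}{c_k(\nu)}=\prod_{j=1}^k\frac{j(j+\sigma+\beta)}{(j+\sigma)(j+\beta)}
=\exp\left(\int_0^\infty(e^{-ku}-1)\,d\Pi(u)\right),
\end{equation}
where $\Pi$ is the finite positive measure
\[
d\Pi(u)=\frac{(1-e^{-\sigma u})(1-e^{-\beta u})}{u(e^u-1)}\,du .
\]
The right-hand side of \eqref{eqn:Moments} is the integral of $e^{-ku}$ against the probability measure $e^{-\|\Pi\|}\sum_{j\geq0}\Pi^{*j}/j!$ on $[0,\infty)$. We take $\chi$ to be the radial measure under which $-\log|z|^2$ has this distribution. If $\beta=1$, the product in \eqref{eqn:Moments} equals $\lambda+(1-\lambda)/(k+1)$, and for any $\beta$ it tends to $k!/(\alpha)_k$ as $\sigma\to\infty$. This proves (b) and (c).

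Identity \eqref{eqn:Identity} follows by subtracting the equalities
\[
\int\|\psi_w\|_p^p\,d\nu(w)=\frac{\|f\|^p}{\|z^n\|^p},\qquad
\iint|(B_nf)(wz)|^p\,d\chi(z)\,d\nu(w)=\|B_nf\|^p. \qedhere
\]
\end{proof}

\section{Proof of the upper bounds}\label{sec:UpperBound}

The measure in Lemma \ref{lem:Reduction}(b) charges $\T$. We therefore need an estimate for the Riesz projection that involves $\|P_+\psi\|_p$ and is nevertheless an equality for constants. The case $\lambda=0$, $r=q$ of the next result is the theorem of Fu and Li, and the idea of producing a subharmonic function by minimizing in an auxiliary variable is taken from their proof \cite{FL}.

\begin{theo}\label{thm:Riesz}
Let $1<p<\infty$, $0<r<p$ and $0\leq\lambda<1$. Suppose that
\begin{equation}\label{eqn:Hypothesis}
(q-r+rx^2)(1+x)^{p-2}\geq\lambda(p-r),\quad -|\theta|\leq x\leq|\theta|.
\end{equation}
Then every $\psi\in L^p(\T)$ satisfies
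\begin{equation}\label{eqn:Riesz}
\lambda\|P_+\psi\|_p^p+(1-\lambda)\|P_+\psi\|_r^p\leq\|\psi\|_p^p .
\end{equation}
\end{theo}

\begin{proof}
For $\zeta\in\C$ and $t\in\R$ put $y=\zeta e^{-t}$ and
\[
F(\zeta,t):=e^{st}\big(|1+y|^p-\lambda\big)-(1-\lambda)\Big(1+\frac pr\big(e^{rt/2}-1\big)\Big).
\]
We claim that $G(\zeta):=\inf_tF(\zeta,t)$ is smooth and subharmonic, with $G(0)=0$.

The function $F$ is of class $C^1$ and
\[
F_t=se^{st}\big(R-\lambda-(1-\lambda)e^{-(p-r)t/2}\big),\qquad R:=|1+y|^{p-2}(1-|y|^2),
\]
where $R=0$ if $y=-1$. For fixed $\zeta$, this derivative is negative near $t=-\infty$ and positive near $t=+\infty$. Consider a point where $F_t=0$. There $R>\lambda$, so $|y|<1$ and $F$ is smooth nearby. Write
\[
K:=|1+y|^{p-2},\qquad T:=\frac1K\frac{\partial R}{\partial y}=(s-1)\frac{1-|y|^2}{1+y}-\overline y .
\]
At this point we have
\begin{gather*}
F_{\zeta\overline\zeta}=s^2e^{(s-2)t}K,\qquad F_{\zeta t}=se^{(s-1)t}KT,\\
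F_{tt}=se^{st}\Big(\frac{p-r}{2}(R-\lambda)-2K\Re(yT)\Big).
\end{gather*}
Since $T+s\overline y=(s-1)(1+\overline y)/(1+y)$, it follows that
\[
|T|^2+2s\Re(yT)=(s-1)^2-s^2|y|^2=s^2(\theta^2-|y|^2).
\]
Consequently $F_{\zeta\overline\zeta}F_{tt}-|F_{\zeta t}|^2=\frac12s^3e^{(p-2)t}K^2D$, where
\begin{equation}\label{eqn:Determinant}
D=p(|y|^2-\theta^2)+(p-r)\frac{R-\lambda}{K}=q-r+r|y|^2-\frac{\lambda(p-r)}{K}.
\end{equation}
If $|y|\geq|\theta|$, the first expression shows that $D>0$. If $|y|\leq|\theta|$, the second one and \eqref{eqn:Hypothesis} show that $D\geq0$, because $K$ lies between the two numbers $(1\pm|y|)^{p-2}$. Hence $F_{tt}>0$ if $T\neq0$. If $T=0$, the same is clear from the formula for $F_{tt}$.

Thus every critical point of $F(\zeta,\cdot)$ is a non-degenerate minimum. There is then exactly one, it is the global minimum, and it depends smoothly on $\zeta$ by the implicit function theorem. Implicit differentiation gives
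\begin{equation}\label{eqn:Laplacian}
G_{\zeta\overline\zeta}=F_{\zeta\overline\zeta}-\frac{|F_{\zeta t}|^2}{F_{tt}}\geq0 .
\end{equation}
For $\zeta=0$ the critical point is $t=0$, so $G(0)=0$. This proves the claim.

Now let $\psi=g+\overline h$, where $g\not\equiv0$ and $h$ are holomorphic in a neighbourhood of $\overline\D$ and $h(0)=0$. At the points of $\T$ where $g\neq0$, the choice $\zeta=gh$, $e^t=|g|^2$ gives $e^{st}|1+y|^p=|\psi|^p$. Since $G(gh)$ is subharmonic and vanishes at the origin,
\begin{equation}\label{eqn:Remainder}
0\leq\int_\T G(gh)\,dm\leq\|\psi\|_p^p-\lambda\|g\|_p^p-(1-\lambda)\Big(1+\frac pr\big(\|g\|_r^r-1\big)\Big).
\end{equation}
Normalizing $\|g\|_r=1$ we obtain \eqref{eqn:Riesz} for such $\psi$. The general case follows by density, as $P_+$ is bounded on $L^p(\T)$.
\end{proof}

We record two consequences of the case $\lambda=0$, $r=q$, $p\neq2$. Here \eqref{eqn:Determinant} and \eqref{eqn:Laplacian} show, as in \cite{FL}, that $\Delta G(\zeta)$ is $|\zeta|^2$ times a positive continuous function. First, there exists $\kappa_p>0$ such that $G(\zeta)-\kappa_p|\zeta|^4$ is subharmonic for $|\zeta|<2$. So, for $g$ and $h$ as above,
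\begin{equation}\label{eqn:Quartic}
\|g+\overline h\|_p^p-1\geq\kappa_p\|gh\|_4^4\quad\text{if }\|g\|_q=1\text{ and }\|gh\|_\infty\leq1 .
\end{equation}
Second, suppose that $g,h\in H^p$, $h(0)=0$ and $\|g+\overline h\|_p=\|g\|_q=1$. Applying \eqref{eqn:Remainder} to the dilations of $g$ and $h$, we see that the circular means of $G(gh)$, which are non-negative and non-decreasing, tend to zero at the boundary. Then $G(gh)$ is harmonic, which forces $h\equiv0$. This argument for the case of equality is from \cite[Corollary 2.1]{ABL}; see also \cite{CM}.

\begin{coro}\label{cor:Limit}
Let $\alpha>1$ and $\theta^2\leq1-\frac1\alpha$. Then $E_{p,\mu_\alpha}(\psi)\geq0$ for all $\psi\in L^p(\T)$, with equality only when $\psi$ is constant.
\end{coro}

\begin{proof}
The hypothesis means that $p>1$ and $p/\alpha\leq q$. If $g=P_+\psi$, then \eqref{eqn:Kulikov} and \eqref{eqn:Riesz} (or orthogonality, if $p=2$) give
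\[
\|g\|_{A^p_\alpha}\leq\|g\|_q\leq\|\psi\|_p .
\]
In case of equality we have $\psi=g$ by the remark above, and so $\|g\|_{A^p_\alpha}=\|g\|_p$. The integral means of a non-constant holomorphic function are strictly increasing, so $g$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Fock} for $p>1$]
The condition $n\geq\frac{(p-2)^2}{2p(p-1)}$ is equivalent to $\theta^2\leq1-\frac{1}{\sigma+1}$, and it holds for all $n\geq1$ if $p\geq\sqrt5-1$. By Lemma \ref{lem:Reduction}(a) and Corollary \ref{cor:Limit}, the integrand in \eqref{eqn:Identity} is non-negative, and it is positive unless $f$ is a multiple of $z^n$. Finally, $\|z^n\|_{F^p}^p=\Gamma(1+\sigma)$.
\end{proof}

Near $p=4$, the values of $\lambda$ provided by Theorem \ref{thm:Riesz} are too small for the first iterates. We handle this endpoint by orthogonality, in the spirit of \cite{MS} and of \cite[Lemma 2.1]{BL}.

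\begin{lemma}\label{lem:Four}
For every $\psi\in L^4(\T)$ we have
\begin{align}
\tfrac14\|P_+\psi\|_4^4+\tfrac34\|P_+\psi\|_2^4&\leq\|\psi\|_4^4,\label{eqn:FourA}\\
\tfrac25\|\psi-\widehat\psi(-1)\overline z\|_4^4+\tfrac35\|P_+\psi\|_2^4&\leq\|\psi\|_4^4.\label{eqn:FourB}
\end{align}
\end{lemma}

\begin{proof}
All the integrals are taken with respect to $m$. Write $\psi=g+\overline h$ with $g=P_+\psi$, and put $X=|g|^2$, $Y=|h|^2$ and $Z=2\Re(gh)$. Then $|\psi|^2=X+Y+Z$. Since $gh\in H^2$ vanishes at the origin, $\int Z=0$ and $\int Z^2=2\int XY$. Let $x$ and $y$ be the means of $X$ and $Y$, and let $X_0=X-x$ and $Y_0=Y-y$. Then
\begin{align*}
\|\psi\|_4^4&=\int\Big((X+Y)^2-XY+2Z(X_0+Y_0)+\tfrac32Z^2\Big)\\
&\geq\int\Big((X+Y)^2-XY-\tfrac23(X_0+Y_0)^2\Big)\\
&=x^2+xy+y^2+\tfrac13\int\big(X_0^2-X_0Y_0+Y_0^2\big)\geq x^2+\tfrac14\int X_0^2,
\end{align*}
which is \eqref{eqn:FourA}.

To prove \eqref{eqn:FourB}, write $z\psi=a+u$ with $a$ constant and $\int u=0$. We may assume that $a\geq0$ and $\|u\|_2=1$. Keep $x=\|P_+\psi\|_2^2$, and set $V=|u|^2-1$ and $d=\Re\int u^2$. The Cauchy--Schwarz inequality for the Fourier coefficients of $u$ gives $d^2\leq4x(1-x)$. Hence $d\leq1$ and $d^2\leq2(1-x^2)$. Also, $\int(\Re u)^2=(1+d)/2$. Expanding $|a+u|^4$, we find that the right-hand side of \eqref{eqn:FourB} minus its left-hand side equals
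\[
\int\Big(\tfrac35V^2+4aV\Re u\Big)+(4+2d)a^2+a^4+\tfrac35(1-x^2).
\]
The integral is at least $-\frac{20}{3}a^2\int(\Re u)^2=-\frac{10}{3}(1+d)a^2$. So the whole expression is at least
\[
a^4+\tfrac23(1-2d)a^2+\tfrac3{10}d^2\geq a^4-\tfrac23da^2+\tfrac3{10}d^2\geq0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Bergman}]
Let $\chi_\lambda=\lambda m+(1-\lambda)\mu_2$. By Carleman's inequality, that is, \eqref{eqn:Kulikov} with $\alpha=2$, the operator $P_+:L^p(\T)\to L^p(\chi_\lambda)$ is a contraction whenever \eqref{eqn:Riesz} holds with $r=p/2$. For this $r$, condition \eqref{eqn:Hypothesis} reads
\begin{equation}\label{eqn:Half}
(1-2\theta^2+x^2)(1+x)^{p-2}\geq\lambda,\quad |x|\leq|\theta|.
\end{equation}
If $p=3$, the left-hand side is the increasing function $(\frac79+x^2)(1+x)$, whose value at $x=-\frac13$ is $\frac{16}{27}$. If $p=\frac75$, then \eqref{eqn:Half} holds even for $\lambda=\frac35>\frac{16}{27}$, because
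\[
\tfrac{31}{49}+x^2-\tfrac35(1+x)^{3/5}\geq\tfrac{8}{245}+x^2-\tfrac{9}{25}x\geq\tfrac8{245}-\tfrac{81}{2500}>0 .
\]

We now apply the Riesz--Thorin theorem three times.
\begin{itemize}
\item[(i)] By the above, $P_+:L^p(\T)\to L^p(\chi_{16/27})$ is a contraction for $\frac75\leq p\leq3$.
\item[(ii)] By \eqref{eqn:FourA}, Carleman's inequality and the obvious case $p=2$, the operator $P_+:L^p(\T)\to L^p(\chi_{1/4})$ is a contraction for $2\leq p\leq4$.
\item[(iii)] Define $\widetilde P\psi$ to be $\psi-\widehat\psi(-1)\overline z$ on $\T$ and $P_+\psi$ on $\D$. Using \eqref{eqn:FourB} in the same way, $\widetilde P:L^p(\T)\to L^p(\chi_{2/5})$ is a contraction for $2\leq p\leq4$. Note that $\widetilde P\psi_w=P_+\psi_w$ when $n=1$.
\end{itemize}

Let $\lambda_0=\frac{16}{27}$ if $p\leq3$, let $\lambda_0=\frac14$ if $p>3$ and $n\geq2$, and let $\lambda_0=\frac25$ if $p>3$ and $n=1$. In each case $E_{p,\chi_{\lambda_0}}(\psi_w)\geq0$ and $\lambda:=1/(1+\sigma)<\lambda_0$; in the first one this is because $\lambda\leq\frac{10}{17}$. Therefore
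\[
E_{p,\chi_\lambda}(\psi_w)\geq(\lambda_0-\lambda)\big(\|P_+\psi_w\|_p^p-\|P_+\psi_w\|_{A^p}^p\big)\geq0 .
\]
Since $\|z^n\|_{A^p}^p=1/(1+\sigma)$, the desired inequality follows from Lemma \ref{lem:Reduction}(b).

If equality holds, then $E_{p,\chi_\lambda}(\psi_w)=0$ for some $w\neq0$. By the last display $P_+\psi_w$ is constant, and hence $\|\psi_w\|_p=|\widehat{\psi_w}(0)|$. As $p>1$, the function $\psi_w$ is constant, so $f$ is a multiple of $z^n$. The converse is clear.
\end{proof}

\section{Characterization of the exponents}\label{sec:Exponents}

We begin with the necessary condition, for which we perturb $z^n$ by its two neighbouring monomials. The same test functions are used on Hardy spaces in \cite[Section 2]{ABL}. For $x\in\C$ let
\[
W_p(x):=|1+x|^p-1-p\Re x,\qquad \Omega_p(x):=s^2\big(|x|^2+\theta\Re(x^2)\big),
\]
so that $W_p(x)=\Omega_p(x)+O(|x|^3)$ as $x\to0$. We also introduce the quadratic form
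\begin{equation}\label{eqn:Form}
S(a,b):=s^2\Big(c_{-1}(\nu)|a|^2+2\theta\Re(ab)+\big(c_1(\nu)-c_1(\mu)\big)|b|^2\Big),\quad a,b\in\C.
\end{equation}

\begin{lemma}\label{lem:Necessity}
Let $\mu=\mu_\alpha$ or $\mu=\gamma$, and $0<p<\infty$. If equality holds in \eqref{eqn:Trivial}, then $S\geq0$. For $\mu_\alpha$ the condition $S\geq0$ is equivalent to \eqref{eqn:Condition}, and for $\gamma$ it is equivalent to $p\geq1$.
\end{lemma}

\begin{proof}
Take $f=z^n(1+tv)$ with $v=a/z+bz$ and $t>0$, so that $B_nf=1+tbz$. The function $v$ belongs to $L^2(\nu)\cap L^p(\nu)$ and has mean zero, and $|W_p(x)|\leq C(|x|^2+|x|^{\max\{2,p\}})$. By dominated convergence,
\[
\lim_{t\to0}\frac1{t^2}\Big(\frac{\|f\|^p}{\|z^n\|^p}-\|B_nf\|^p\Big)=\int\Omega_p(v)\,d\nu-\int\Omega_p(bz)\,d\mu=S(a,b).
\]
This proves the first statement. Now $S\geq0$ if and only if $\theta^2\leq c_{-1}(\nu)(c_1(\nu)-c_1(\mu))$. The two factors are $\frac{\sigma+\alpha-1}{\sigma}$ and $\frac{\sigma(\alpha-1)}{\alpha(\sigma+\alpha)}$ for $\mu_\alpha$, and they are $\frac1\sigma$ and $\sigma$ for $\gamma$.
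\end{proof}

This completes the proof of Theorem \ref{thm:Fock} and gives the first half of Theorem \ref{thm:Threshold}. The second half cannot be proved one circle at a time, because near the ends of the range \eqref{eqn:Condition} the integrand in \eqref{eqn:Identity} may be negative. We will show that this only happens close to the constants, and there we will estimate the integrand up to fourth order.

Fix $\alpha>1$ and let $J$ be the set of exponents with $\theta^2\leq1-\frac1\alpha$. It is a compact subinterval of $(1,\infty)$ containing every $p$ that satisfies \eqref{eqn:Condition}. By M.~Riesz's theorem, $P_+$ is bounded on $L^p(\T)$ uniformly for $p\in J$. In the next two lemmas, $p_j\to p$ is a convergent sequence in $J$ and $\chi_j$ are radial probability measures on $\overline\D$ that converge weakly to $\mu_\alpha$. We write $E_j=E_{p_j,\chi_j}$, $W_j=W_{p_j}$ and $\Omega=\Omega_p$.

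We will use the following observation. If $U_j\geq0$ are continuous in $\D$, converge locally uniformly there to $U$, and have uniformly bounded means over all the circles $|z|=\rho\leq1$, then
\begin{equation}\label{eqn:Convergence}
\int U_j\,d\chi_j\longrightarrow\int U\,d\mu_\alpha .
\end{equation}
Indeed, the integrals over $|z|\leq\rho$ converge for each $\rho<1$. The rest is bounded by a constant times $\chi_j(|z|>\rho)$, whose limit $\mu_\alpha(|z|>\rho)$ is small when $\rho$ is close to $1$.

\begin{lemma}\label{lem:Far}
For every $\eta>0$ there exists $\kappa(\eta)>0$ such that, for all large $j$, every $\psi\in L^{p_j}(\T)$ with $\|\psi-\widehat\psi(0)\|_{p_j}\geq\eta|\widehat\psi(0)|$ satisfies
\[
E_j(\psi)\geq\kappa(\eta)\|\psi\|_{p_j}^{p_j}.
\]
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are such functions $\psi_j$ with $\|\psi_j\|_{p_j}=1$ and $\limsup E_j(\psi_j)\leq0$. We may assume that $\psi_j$ converges weakly to some $\psi$ in $L^t(\T)$ for every $1<t<p$. Then $\|\psi\|_p\leq1$ and $P_+\psi_j\to P_+\psi$ locally uniformly in $\D$. By \eqref{eqn:Convergence},
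\[
\|P_+\psi\|_{A^p_\alpha}^p=\lim_{j\to\infty}\int|P_+\psi_j|^{p_j}\,d\chi_j\geq1,
\]
and Corollary \ref{cor:Limit} shows that $\psi$ is a unimodular constant. Hence $\|\psi_j+\psi\|_{p_j}\geq|\widehat{\psi_j}(0)+\psi|\to2$. Clarkson's inequalities now give $\|\psi_j-\psi\|_{p_j}\to0$, contrary to the choice of $\psi_j$.
\end{proof}

To work near the constants we need some facts about $W_p$, all of them uniform for $p\in J$. This function is convex, it is comparable to $|x|^2(1+|x|)^{p-2}$, and $|x||\nabla W_p(x)|\leq CW_p(x)$. It follows that, for $|v|\leq\frac14$ and all $x\in\C$,
\begin{equation}\label{eqn:Expansion}
|1+v+x|^p=|1+v|^p+p|1+v|^{p-2}\Re\big((1+\overline v)x\big)+\big(1+O(|v|)\big)W_p(x),
\end{equation}
since the exact value of the last term is $|1+v|^pW_p(x/(1+v))$. Moreover,
\begin{equation}\label{eqn:Modular}
\int_\T W_p(P_+\phi)\,dm\leq C\int_\T W_p(\phi)\,dm .
\end{equation}
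For $p\geq2$ this is M.~Riesz's theorem, as $W_p(x)$ is comparable to $|x|^2+|x|^p$. For $p\leq2$ it is comparable to $\min\{|x|^2,|x|^p\}$; we then split $\phi$ into the parts where $|\phi|\leq1$ and $|\phi|>1$, and use that $W_p(x+y)\leq C(|x|^2+|y|^p)$.

With $s_j$ and $\theta_j$ corresponding to $p_j$, the quadratic part of $E_j(1+a\overline z+bz)$ is
\[
Q_j(a,b):=s_j^2\Big(|a|^2+2\theta_j\Re(ab)+\big(1-c_1(\chi_j)\big)|b|^2\Big).
\]
These forms converge to
\[
Q(a,b):=s^2\Big(|a+\theta\overline b|^2+\Big(1-\frac1\alpha-\theta^2\Big)|b|^2\Big)\geq0 .
\]

\begin{lemma}\label{lem:Near}
There exist $\delta,c,C>0$ such that the following holds for all large $j$. Let $\psi=1+a\overline z+bz+\phi$, where $\widehat\phi(k)=0$ for $|k|\leq1$, and let $\eps^2=|a|^2+|b|^2$. If $\|\psi-1\|_{p_j}\leq\delta$, then
\[
E_j(\psi)\geq Q_j(a,b)-C\eps^2Q(a,b)+c\Big(\eps^4+\int_\T W_j(\phi)\,dm\Big).
\]
\end{lemma}

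\begin{proof}
Suppose not. After passing to a subsequence, there are numbers $C_j\to\infty$ and functions $\psi_j=1+a_j\overline z+b_jz+\phi_j$ with $\|\psi_j-1\|_{p_j}\to0$ such that
\begin{equation}\label{eqn:Contrary}
E_j(\psi_j)-Q_j(a_j,b_j)+C_j\eps_j^2Q(a_j,b_j)<\frac{\tau_j^2}{C_j},
\end{equation}
where $\tau_j^2:=\eps_j^4+\int W_j(\phi_j)\,dm$. Note that $\tau_j>0$ and $\tau_j\to0$. We may assume that
\[
\tau_j^{-1/2}(a_j,b_j)\to(a,b),\qquad \tau_j^{-2}\int W_j(\phi_j)\,dm\to N,
\]
so that $(|a|^2+|b|^2)^2+N=1$.

We first identify the limit of $\phi_j/\tau_j$. Split this function according to whether $|\phi_j|\leq\tau_j^{1/2}$ or not. The first part is bounded in $L^2(\T)$, so we may assume that it converges weakly to some $u$. The second part has $L^1$ norm $O(\tau_j^{1/2})$, because $|x|\leq C\tau_j^{-1/2}W_j(x)$ when $|x|>\tau_j^{1/2}$. Hence $\|\phi_j\|_1=O(\tau_j)$, $\widehat u(k)=0$ for $|k|\leq1$, and $P_+\phi_j/\tau_j\to P_+u$ locally uniformly in $\D$. By \eqref{eqn:Modular}, the same splitting shows that $\|P_+\phi_j\|_1=O(\tau_j)$. Since $W_j\geq0$ and the form $\Omega$ is positive definite, weak lower semicontinuity gives
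\begin{equation}\label{eqn:Lsc}
N\geq\int_\T\Omega(u)\,dm .
\end{equation}
The functions $W_j(P_+\phi_j)$ are subharmonic, so \eqref{eqn:Modular} and \eqref{eqn:Convergence} give
\[
\tau_j^{-2}\int W_j(P_+\phi_j)\,d\chi_j\longrightarrow\int\Omega(P_+u)\,d\mu_\alpha .
\]

Next, we expand the two integrals in $E_j(\psi_j)$ by \eqref{eqn:Expansion}, taking $(v,x)=(a_j\overline z+b_jz,\phi_j)$ in one and $(v,x)=(b_jz,P_+\phi_j)$ in the other. The terms $|1+v|^{p_j}$ contribute $Q_j(a_j,b_j)$, a homogeneous quartic form in $(a_j,b_j)$ and an error $O(\eps_j^6)$, since the odd orders vanish by the symmetry $z\mapsto-z$. In the terms that are linear in $x$, we expand $|1+v|^{p_j-2}(1+\overline v)$ in powers of $v$ and $\overline v$. Degrees $0$ and $1$ contribute nothing, by the condition on the spectrum of $\phi_j$. Degree $2$ contributes an expression that is quadratic in $(a_j,b_j)$ and real-linear in $\widehat{\phi_j}(\pm2)$. The remainder is $O(\eps_j^3\tau_j)=o(\tau_j^2)$. All the coefficients depend continuously on $p_j$ and on the moments of $\chi_j$. We conclude that
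\[
\frac{E_j(\psi_j)-Q_j(a_j,b_j)}{\tau_j^2}\longrightarrow\ell:=L(a,b,u)+N-\int\Omega(P_+u)\,d\mu_\alpha .
\]
Here $L$ is a polynomial in $a$, $b$, $\widehat u(\pm2)$ and their conjugates, which is determined by $p$ and $\alpha$ and vanishes when $a=b=0$. Dividing \eqref{eqn:Contrary} by $\tau_j^2$ we get $\ell\leq0$ and $Q(a,b)=0$. We will show, however, that $\ell>0$.

Assume first that $a=b=0$, so that $N=1$. For $k\geq2$ we have $c_k(\mu_\alpha)\leq\frac{2}{\alpha(\alpha+1)}\leq\frac{2}{\alpha+1}(1-\theta^2)$. Therefore
\[
\int\Omega(P_+u)\,d\mu_\alpha\leq\frac{2s^2(1-\theta^2)}{\alpha+1}\sum_{k\geq2}|\widehat u(k)|^2\leq\frac{2}{\alpha+1}\int_\T\Omega(u)\,dm,
\]
where we used that $|x|^2+|y|^2+2\theta\Re(xy)\geq(1-\theta^2)|x|^2$ with $x=\widehat u(k)$ and $y=\widehat u(-k)$. By \eqref{eqn:Lsc}, $\ell\geq1-\frac2{\alpha+1}>0$.

Assume now that $(a,b)\neq(0,0)$. Then $Q(a,b)=0$ forces $\theta^2=1-\frac1\alpha$ and $a=-\theta\overline b\neq0$. In particular, $p\neq2$ and $q=p/\alpha$. By \eqref{eqn:Lsc},
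\[
\ell\geq\Lambda(u):=L(a,b,u)+\int_\T\Omega(u)\,dm-\int\Omega(P_+u)\,d\mu_\alpha .
\]
If $\widetilde u$ is a partial sum of the Fourier series of $u$, the same expansion as before shows that
\[
\Lambda(\widetilde u)=\lim_{t\to0}t^{-4}E_{p,\mu_\alpha}\big(1+t(a\overline z+bz)+t^2\widetilde u\big).
\]
The function in parentheses is $g+\overline h$, with $g=1+O(t)$ and $h=t\overline az+O(t^2)$ uniformly on $\T$. We apply \eqref{eqn:Kulikov}, and then \eqref{eqn:Quartic} after dividing by $\|g\|_q$, to obtain $\Lambda(\widetilde u)\geq\kappa_p|a|^4$. Since $\Lambda$ is continuous on $L^2(\T)$, it follows that $\ell\geq\kappa_p|a|^4>0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:Threshold}]
Since $J$ is compact, it suffices to take sequences $n_j\to\infty$ and $p_j\to p$ satisfying \eqref{eqn:Condition} and to prove that, for all large $j$,
\[
\mathcal E:=\int E_j(\psi_w)\,d\nu_j(w)>0
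\]
for every $f\in A^{p_j}_\alpha$ that is not a multiple of $z^{n_j}$. Here $\nu_j$ and $\chi_j$ are the measures of Lemma \ref{lem:Reduction}, whose part (c) allows us to use Lemmas \ref{lem:Far} and \ref{lem:Near}. Let $\delta$, $c$ and $C$ be the constants in the latter. Since $n_jp_j\to\infty$,
\begin{equation}\label{eqn:Tail}
\int_{|w|<1/2}|w|^{-4}\,d\nu_j(w)\longrightarrow0 .
\end{equation}

Write $n=n_j$. If $f_n=0$, then $\widehat{\psi_w}(0)=0$ for all $w$, and $\mathcal E>0$ by Lemma \ref{lem:Far}. So we may assume that $f_n=1$. Put $a=f_{n-1}$, $b=f_{n+1}$ and $\eps^2=|a|^2+|b|^2$. The coefficients of $\overline z$ and $z$ in $\psi_w$ are $a/w$ and $bw$. For each $w$, either Lemma \ref{lem:Near} applies to $\psi_w$, or else $E_j(\psi_w)\geq\kappa(\delta)$. If $\eps=0$, both alternatives give $E_j(\psi_w)>0$, and we are done.

Suppose that $0<\eps\leq\eps_0$, where $\eps_0$ is a small constant independent of $j$ and $f$, with $4C\eps_0^2\leq1$. For $|w|\geq\frac12$, both alternatives imply
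\[
E_j(\psi_w)\geq Q_j(a/w,bw)-4C\eps^2Q(a/w,bw)+\frac{c}{16}\eps^4,
\]
the second one because $\eps_0$ is small. For $|w|<\frac12$, both imply
\[
E_j(\psi_w)\geq Q_j(a/w,bw)-C'\eps^4|w|^{-4}
\]
with a suitable constant $C'$, the second one because $Q_j\leq\kappa(\delta)+Q_j^2/\kappa(\delta)$. Now $c_1(\nu_j)c_1(\chi_j)=c_1(\mu_\alpha)$, so
\[
\int Q_j(a/w,bw)\,d\nu_j(w)=S_j(a,b),
\]
where $S_j$ is the form \eqref{eqn:Form} for $(n_j,p_j)$. It is non-negative by \eqref{eqn:Condition} and Lemma \ref{lem:Necessity}. The same integral with $Q$ in place of $Q_j$ equals $S_j(a,b)+o(1)\eps^2$, since $Q_j\to Q$ and $c_{-1}(\nu_j)$ is bounded. Using $Q\geq0$ and \eqref{eqn:Tail}, we arrive at
\[
\mathcal E\geq(1-4C\eps^2)S_j(a,b)+\Big(\frac c{16}-o(1)\Big)\eps^4,
\]
where $o(1)\to0$ as $j\to\infty$, uniformly in $f$. Thus $\mathcal E>0$ for large $j$.

Finally, suppose that $\eps>\eps_0$. If $|w|\geq\frac12$, then $\|\psi_w-1\|_{p_j}\geq\eps_0/4$, so $E_j(\psi_w)\geq\kappa(\eps_0/4)$. For the remaining $w$, the two alternatives show that $E_j(\psi_w)$ is bounded below by a constant independent of $j$ and $f$. By \eqref{eqn:Tail}, we again have $\mathcal E>0$ for large $j$.
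\end{proof}

\section{Concluding remarks}\label{sec:ConcludingRemarks}

We begin with arbitrary radial measures. Theorem \ref{thm:Riesz} shows that the behaviour found on Hardy spaces, where $p=2$ is the only exponent for which $z$ is extremal, occurs only when the measure lives on one circle.

\begin{coro}
Let $\mu$ be a radial probability measure on $\D$ for which $|z|$ is not almost everywhere constant. There is an open interval containing $2$ such that the norm of $B_n$ on $A^p(\mu)$ equals $1/\|z^n\|$ for all $p$ in this interval and all $n\geq1$.
\end{coro}

\begin{proof}
Let $M(t)$ and $\widetilde M(t)$ be the means of $|B_nf|^p$ over the circle and the disc of radius $t$. Given $\lambda<1$, condition \eqref{eqn:Half} holds for all $p$ close enough to $2$. Applying \eqref{eqn:Riesz} and Carleman's inequality to each $\psi_w$, we get
\[
\frac{\|f\|^p}{\|z^n\|^p}\geq\int\big(\lambda M+(1-\lambda)\widetilde M\big)(|w|)\,d\nu(w).
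\]
The integrand is non-decreasing in $|w|$ and $np\geq1$. By Chebyshev's inequality we may therefore replace $\nu$ by $d\nu_1=|w|\,d\mu/t_0$, where $t_0=\int|w|\,d\mu$. It remains to find $\lambda<1$, depending only on $\mu$, such that
\[
(1-\lambda)\int(M-\widetilde M)\,d\nu_1\leq\int M\,d(\nu_1-\mu).
\]

By Jensen's formula for subharmonic functions, $M$ is a constant plus a positive superposition of the functions $M_\rho(t)=\log^+(t/\rho)$, so it is enough to consider these. They satisfy $M_\rho-\widetilde M_\rho\leq\min\{M_\rho,\frac12\}$. Choose $\rho_0>t_0$ with $\mu(|w|>\rho_0)>0$. If $\rho\geq\rho_0$, the right-hand side is at least $(1-t_0/\rho_0)\int M_\rho\,d\nu_1$. If $\rho\leq\rho_0$, it is at least its value at $\rho_0$, which is positive; this is Chebyshev's inequality for the non-decreasing function $M_\rho-M_{\rho_0}$. Hence any $\lambda$ close enough to $1$ will do.
\end{proof}

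Next, the connection between the iterates of $B$ and the Riesz projection noted in \cite[Section 4]{BL} has a counterpart on Bergman spaces. It gives the asymptotic size of the norms also when $z^n$ is not extremal.

\begin{coro}
For $1<p<\infty$ and $\alpha>1$,
\[
\lim_{n\to\infty}\|z^n\|_{A^p_\alpha}\,\|B_n\|_{A^p_\alpha\to A^p_\alpha}=\|P_+\|_{L^p(\T)\to A^p_\alpha}.
\]
\end{coro}

\begin{proof}
Let $\nu_n$ and $\chi_n$ be the measures of Lemma \ref{lem:Reduction}. The two equalities at the end of its proof show that $\|z^n\|\|B_n\|\leq\|P_+\|_{L^p(\T)\to L^p(\chi_n)}$. Passing to weak limits of almost extremal functions and using \eqref{eqn:Convergence}, we get the upper estimate. Conversely, if $\psi$ is a Laurent polynomial and $n$ is large, then $B_n(z^n\psi)=P_+\psi$, while $\|z^n\psi\|^p/\|z^n\|^p=\int|\psi|^p\,d\nu_n\to\|\psi\|_p^p$.
\end{proof}

The number $n_0$ in Theorem \ref{thm:Threshold} comes from a compactness argument, and we have no estimate for it. It seems plausible that $n_0=1$, so that the necessary condition of Lemma \ref{lem:Necessity} is always sufficient. For $B$ itself, the undecided exponents are $1.284\ldots\leq p<\frac75$ and $4<p\leq5.362\ldots$ on $A^p$, and $1\leq p<\sqrt5-1$ on $F^p$. When \eqref{eqn:Condition} fails, the exact norm and the extremal functions remain to be found.

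\end{document}
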